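\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\ord{{\rm ord}}
\def\PGL{{\rm PGL}}

\title{Values of first order recurrences modulo a prime:\\ beyond the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We show that the harmonic numbers, the derangement numbers and the Catalan numbers of index less than $p$ take $\gg p^{6/11}$ distinct values modulo every large prime $p$.
This is a special case of a theorem on recurrences $x_n=g(n)x_{n-1}$, where $g\in \PGL_2(\Q(X))$ is arbitrary, subject to the degrees of the iterated recurrence being unbounded.
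We also prove that for almost all $p$ no residue occurs more than $p^{3/5+o(1)}$ times among the first $p$ harmonic numbers or factorials.
}

\section{Introduction}

Let $p$ be a prime and let $H_n=1+1/2+\dots+1/n$. How many residues modulo $p$ occur among $H_1,\dots,H_{p-1}$?
One expects a positive proportion.
The differences $H_n-H_{n-1}$ are distinct, so there are at least $\sqrt{p-1}$ values.
The same argument applies to most sequences in which a term is a rational function of its index and of the previous term: two consecutive terms nearly determine the index, so $N\le p$ terms take $\gg N^{1/2}$ values.
The problem is to pass this exponent.

The distribution of factorials and of harmonic sums modulo $p$ was studied by Garaev, Luca and Shparlinski \cite{GLS1}, \cite{GLS2}.
For factorials the question about the value set is recorded in \cite{EG}, and the bound $(\sqrt2+o(1))\sqrt p$ was proved in \cite{GSSV}.
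Recently Hu \cite{Hu} obtained $\gg p^{8/15}$ values of $n!$.
He combined the identity $(n+2)!=(n+1)!+((n+1)!)^2/n!$ with a point--line incidence bound.
As far as we know, for the harmonic numbers, and for general recurrences, no exponent larger than $1/2$ was known.
We pass the square root for all first order fractional linear recurrences whose iterates have unbounded degree.

Let $g(X)$ be a $2\times2$ matrix over $\Z[X]$ with coprime entries and nonzero determinant, acting on $\P^1$ by M\"obius transformations. Put
\[
G_k(X)=g(X+k)\cdots g(X+2)g(X+1)\,.
\]
The {\it degree} of such a matrix is the largest degree of its entries after their common factor has been removed.
A {\it solution of length $N$ modulo $p$} is a sequence $x_n\in\P^1(\F_p)$, indexed by $N$ consecutive integers, such that
\[
x_n=g(n)\,x_{n-1}\qquad\mbox{whenever}\quad \det g(n)\not\equiv0 \pmod p\,.
\]

\begin{theorem}\label{t:main}
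Suppose that
\begin{equation}\label{f:U}
\sup_{k\ge1}\,\deg G_k=\infty\,.
\end{equation}
Then there is $c=c(g)>0$ with the following property.
For all sufficiently large primes $p$, a solution of length $N\le p$ modulo $p$ either takes some value at least $cN$ times, or takes at least $cN^{6/11}$ distinct values.
\end{theorem}

The first alternative allows for solutions such as $x_n=0$ of $x_n=nx_{n-1}$, and it is easily excluded in examples, see Lemma \ref{l:mult}.
Condition \eqref{f:U} rules out sequences such as $2^n$, which takes only $O(\log p)$ values modulo a Mersenne prime.

\begin{corollary}\label{c:examples}
Let $R\in\Q(X)$ be nonzero, let $p$ be a sufficiently large prime, and let $N\le p$.
Each of the following sequences, $1\le n\le N$, takes $\gg N^{6/11}$ distinct values modulo $p$.

{\rm(a)} $R(1)+\dots+R(n)$, provided that $R$ has no pole modulo $p$ in $[1,N]$.

{\rm(b)} $R(1)\cdots R(n)$, provided that $R$ has no zero or pole modulo $p$ in $[1,N]$ and is not of the form $\lambda Q(X)/Q(X-1)$ with $\lambda\in\C$, $Q\in\C(X)$.

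{\rm(c)} The number $D_n$ of derangements of $n$ objects.

{\rm(d)} Any sequence in $\P^1(\F_p)$ with $x_n=n+1/x_{n-1}$.

\noindent In {\rm(a)} and {\rm(b)} the constants depend on $R$ only.
\end{corollary}

Part (a) contains the harmonic numbers and all sums $\sum_{j\le n}j^{-s}$ with fixed $s$.
Part (b) contains the Catalan numbers and the central binomial coefficients of index less than $p/2$.
It also contains the factorials, and $6/11>8/15$.

A related question is how often one value can occur.
Let $M_H(p)$ and $M_F(p)$ be the largest multiplicity of a residue among $H_n$ and among $n!$, respectively, for $0\le n<p$.
Both are $O(p^{2/3})$, see \cite{GLS1}, \cite{Sanna}, \cite{WC}.
For the harmonic numbers this estimate underlies the bounds of \cite{Sanna}, \cite{WC} in the problem of Eswarathasan and Levine \cite{EL}.
We improve it on average.

\begin{theorem}\label{t:mult}
For $P\ge2$ one has
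\[
\frac1{\pi(P)}\sum_{p\le P}\big(M_H(p)+M_F(p)\big)\ll P^{3/5}(\log P)^{1/5}\,.
\]
\end{theorem}

Both theorems fall short of the expected truth.
We do not obtain a positive proportion of residues, and we do not improve the exponent $2/3$ for an individual prime.

Let us describe the proof of Theorem \ref{t:main}.
As in \cite{Hu}, we eliminate the index from three terms of the sequence.
This places $\gg N$ points of $A\times A\times A$ on a fixed surface, where $A$ is the value set.
We are then in the setting of Elekes and Szab\'o \cite{ES}.
We follow the scheme of Raz, Sharir and de Zeeuw \cite{RSZ}, who obtained the bound $|A|^{11/6}$ over $\C$.
The incidence theorem that this requires in characteristic $p$ is due to Le Quang-Ham \cite{LQH} and extends Lewko's Szemer\'edi--Trotter theorem \cite{Lewko} (see also \cite{MX}).
The scheme fails if the surface is locally the graph of a group operation.
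Our main step, Proposition \ref{p:nonflat}, shows that under \eqref{f:U} this cannot happen for all the triples $(x_{n-1},x_n,x_{n+k})$.
It is proved by counting ramification.

\section{Notation}

Throughout $d=\deg g$. Implied constants may depend on $g$ and on objects determined by $g$, but never on $p$ or $N$.

Let $M\in\PGL_2(\C(X))$ and $a\in\P^1(\C)$.
Scale $M$ so that its entries are regular at $a$ and do not all vanish there, and let $m_M(a)$ be the order of its determinant at $a$.
Then
\begin{equation}\label{f:sum_m}
\sum_{a\in\P^1}m_M(a)=2\deg M\,.
\end{equation}
We call $a$ {\it regular} for $M$ if $m_M(a)=0$, and {\it singular} otherwise.

Now let $M$ be nonconstant.
For generic $y$ the map $n\mapsto M(n)y$ has degree $\deg M$.
The set
\[
B(M)=\{u\in\P^1~:~M(X)u\mbox{ is constant}\}
\]
has at most two elements, since a M\"obius transformation is determined by three of its values.
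For a regular point $a$ with local parameter $t$, let $e_M(a)$ be the largest $e$ such that $M\equiv M(a)\pmod{t^e}$ in $\PGL_2$. Put
\[
\omega_M=\frac{\partial_n(M(n)y)}{\partial_y(M(n)y)}\,dn=\frac{W_M(n,y)}{\det M(n)}\,dn\,.
\]
If $M$ is written with coprime polynomial entries, then $W_M$ is a nonzero polynomial of degree at most $2$ in $y$ and at most $2\deg M$ in $n$.
The form $\omega_M$ does not change when $M$ is multiplied on the left by a constant matrix.
At a regular point we can write $M=M(a)(I+t^{e}Y+\dots)$ with $e=e_M(a)$ and $Y$ not scalar. This gives the following two facts.

\smallskip
(i) The order of $\omega_M$ along the line $\{n=a\}$ is $e_M(a)-1$.

(ii) For $y_0\in\C$, the local degree of $n\mapsto M(n)y_0$ at $a$ is $1+\ord_a\,\omega_M(\cdot,y_0)$.
\smallskip

\noindent Taking $y_0$ generic and using the Riemann--Hurwitz formula, we get
\begin{equation}\label{f:e}
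e_M(a)\le\deg M\,,\qquad\quad\sum_{a\ {\rm regular}}(e_M(a)-1)\le2\deg M\,.
\end{equation}

\section{Preliminaries}

We need the following incidence bound \cite[Theorem 1.1]{LQH}.

\begin{theorem}\label{t:inc}
Let $\mathcal P,\mathcal Q\subseteq\F_p^2$.
Consider a bipartite graph on $\mathcal P\times\mathcal Q$ whose edges are defined by a Boolean combination of at most $t$ polynomial equations of degree at most $t$.
If the graph contains no $K_{s,s}$, then the number of its edges is
\[
\ll_{s,t}\ (|\mathcal P||\mathcal Q|)^{2/3}+|\mathcal P|+|\mathcal Q|+\frac{|\mathcal P||\mathcal Q|}{p}\,.
\]
\end{theorem}

We also use quantifier elimination for algebraically closed fields, the compactness theorem, and the Lefschetz principle: a first order sentence in the language of rings that holds in $\C$ holds in $\overline{\F}_p$ for all large $p$. See \cite{Marker}.

Notice that $\deg G_{k+1}\le\deg G_k+d$.
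Under \eqref{f:U} no $G_j$ is constant in $\PGL_2$, since otherwise $G_{qj+r}=G_r(X+qj)\,G_j^q$ would have degree at most $jd$ for all $q\ge0$ and $1\le r\le j$.

The next lemma deals with the first alternative in Theorem \ref{t:main}.

\begin{lemma}\label{l:mult}
Let $J\ge1$ and $u\in\P^1(\F_p)$, where $p$ is large.
Suppose that $G_j(X)u\ne u$ in $\P^1(\F_p(X))$ for $1\le j\le J$.
Then a solution of length $N\le p$ takes the value $u$ at most $N/J+dJ^2+2d+1$ times.
\end{lemma}
\begin{proof}
Consider consecutive occurrences $n<n+j$ of $u$.
At most $N/J$ such pairs have $j>J$, and for at most $2d$ of them the interval $(n,n+j]$ contains a zero of $\det g$ modulo $p$.
Each of the others satisfies $G_j(n)u=u$ with $j\le J$.
For a given $j$ this equation has at most $dj$ solutions modulo $p$.
\end{proof}

\section{The surface defined by three terms}

In this section we work over $\C$ and assume \eqref{f:U}.
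Given $k\ge1$, write $h=g^{-1}$, $G=G_k$ and $\tilde G=Gg=G_{k+1}(X-1)$.
In the field $\C(n,y)$ consider the functions
\[
x=h(n)y\,,\qquad y\,,\qquad z=G(n)y=\tilde G(n)x\,,
\]
which correspond to $x_{n-1}$, $x_n$ and $x_{n+k}$.
Since $h$, $G$ and $\tilde G$ are nonconstant, any two of $x,y,z$ are algebraically independent. Put
\[
\rho=\Big(\frac{\partial z}{\partial x}\Big)_{y}=\frac{\omega_G}{\omega_h}\cdot\frac{\partial_y(G(n)y)}{\partial_y(h(n)y)}\,,
\qquad\qquad
\kappa=\frac1\rho\Big(\frac{\partial\rho}{\partial z}\Big)_{x}\,,
\]
where a subscript outside a bracket indicates the variable held fixed.
Both functions lie in $\Q(n,y)$, and $\rho\ne0$.
We say that $k$ is {\it flat} if $\kappa$ is algebraic over $\C(z)$.

\begin{lemma}\label{l:divisor}
Let $k$ be flat, and let $E\subset\P^1\times\P^1$ be an irreducible curve in the $(n,y)$--plane on which both $x$ and $z$ are nonconstant. Then $\ord_E\,\rho=0$.
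\end{lemma}
\begin{proof}
Near a generic point $(x_0,z_0)$ use $x,z$ as coordinates.
There $\kappa$ depends on $z$ only, so $\rho(x,z)\rho(x_0,z_0)=\rho(x,z_0)\rho(x_0,z)$.
Hence $\rho=\rho_1\rho_2$ in a finite extension of $\C(n,y)$, where $\rho_1$ is algebraic over $\C(x)$ and $\rho_2$ is algebraic over $\C(z)$.
Extend the valuation $\ord_E$ to this field.
It is trivial on $\C(x)$ and on $\C(z)$, and therefore on all nonzero elements that are algebraic over one of them.
\end{proof}

\begin{proposition}\label{p:nonflat}
Under \eqref{f:U} some $k\ge1$ is not flat.
\end{proposition}
\begin{proof}
Suppose that every $k$ is flat.
We show that among any $2d+1$ consecutive positive integers there is $k$ with $\deg G_k=O(d^4)$.
As $\deg G_{k+1}\le\deg G_k+d$, this contradicts \eqref{f:U}.

{\it Choice of $k$.}
By \eqref{f:sum_m}, the matrix $h$ has at most $2d$ singular points. Let $a$ be one of them.
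Suppose that $k<k'\le k+2d$ and that $a$ is regular for both $G_k$ and $G_{k'}$.
Then $a$ is regular for the nonconstant matrix $M=G_{k'}G_k^{-1}=G_{k'-k}(X+k)$, and by \eqref{f:e}
\[
\min\{e_{G_k}(a),e_{G_{k'}}(a)\}\le e_M(a)\le\deg M\le2d^2\,.
\]
So for each such $a$, at most one of our $2d+1$ integers $k$ has $a$ regular for $G_k$ with $e_{G_k}(a)>2d^2$.
We may therefore choose $k$ so that $G=G_k$ satisfies
\begin{equation}\label{f:choice}
e_G(a)\le2d^2\quad\mbox{whenever $a$ is singular for $h$ and regular for $G$.}
\end{equation}
Put $D=\deg G$ and fix a generic $y_0\in\C$.
Let $\varepsilon(a)$ be the local degree at $a$ of the map $n\mapsto G(n)y_0$. By the Riemann--Hurwitz formula,
\begin{equation}\label{f:RH}
\sum_{a\in\P^1}(\varepsilon(a)-1)=2D-2\,.
\end{equation}

{\it Regular points.}
Write $W_G=\lambda(n)Q(n,y)$, where the polynomial $Q$ has no nonconstant factor depending on $n$ only.
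Since $y_0$ is generic, (i) and (ii) give
\begin{equation}\label{f:reg0}
\sum_{a\ {\rm regular\ for\ }G}(\varepsilon(a)-1)\le\deg_nQ+\sum_{a\ {\rm regular\ for\ }G}(e_G(a)-1)\,.
\end{equation}

The polynomial $Q$ has at most two irreducible factors, counted with multiplicity.
Let $Q_1$ be one that involves $n$, and let $E$ be its zero curve.
Both $n$ and $y$ are nonconstant on $E$.
So is $z$. Indeed, if it were constant we could assume its value finite, after multiplying $G$ on the left by a constant matrix.
Then on $E$ we would have $0=dz=\partial_yz\cdot(dy+\omega_G)=\partial_yz\cdot dy$, which is false.

If $x$ has a constant value $x_0$ on $E$, then $E$ is the graph $y=g(n)x_0$ and $\deg_nQ_1\le d$.
Otherwise Lemma \ref{l:divisor} applies.
The derivatives $\partial_y(G(n)y)$ and $\partial_y(h(n)y)$ are finite and nonzero at a generic point of $E$, so $\omega_h$ vanishes on $E$.
Thus $Q_1$ divides $W_h$, and $\deg_nQ_1\le2d$.
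It follows that $\deg_nQ\le4d$.

Next, let $a$ be regular for both $G$ and $h$.
Then $x$ and $z$ are nonconstant on the line $\{n=a\}$, and by (i) the order of $\rho$ along it is $e_G(a)-e_h(a)$.
By Lemma \ref{l:divisor} we have $e_G(a)=e_h(a)$.
In view of \eqref{f:e}, these points contribute at most $2d$ to the last sum in \eqref{f:reg0}.
By \eqref{f:choice}, the remaining points contribute at most $4d^3$. Altogether,
\begin{equation}\label{f:reg}
\sum_{a\ {\rm regular\ for\ }G}(\varepsilon(a)-1)\le10d^3\,.
\end{equation}

{\it Singular points.}
Let $a$ be singular for $G$. We claim that $\varepsilon(a)\le m_G(a)$.
Scale $G=(G_{ij})$ at $a$ as in Section 2.
The matrix $G(a)$ has rank one, and we may assume that its first row is zero.
For generic $y,y'$ both $G(n)y$ and $G(n)y'$ vanish to order $\varepsilon(a)$ at $a$, while their difference
\[
\frac{(y-y')\det G}{(G_{21}y+G_{22})(G_{21}y'+G_{22})}
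\]
has order exactly $m_G(a)$. This proves the claim.

Let $\sigma$ be the number of singular points of $G$.
By the claim, \eqref{f:sum_m}, \eqref{f:RH} and \eqref{f:reg}, we have $2D-2\le10d^3+2D-\sigma$. Hence $\sigma\le10d^3+2$.
For a finite singular point,
\[
\varepsilon(a)\le m_G(a)\le\sum_{j=1}^k\ord_{a+j}\det g\le2d\,,
\]
and trivially $\varepsilon(\infty)\le D$. Using \eqref{f:RH} once more, we obtain
\[
2D-2\le10d^3+2d(10d^3+2)+D\,.
\]
Thus $D=O(d^4)$, as required.
\end{proof}

From now on we fix $k$ that is not flat, and put $\Delta(X)=\prod_{j=0}^k\det g(X+j)$.

Let $\Psi(x;Z,T)\in\Z[x,Z,T]$ be an irreducible polynomial with $\Psi(x;z,\kappa)=0$.
It involves $T$ because $x,z$ are algebraically independent, and it involves $x$ because $z,\kappa$ are.
Hence $\Psi(x;Z,T)$ and $\Psi(x';Z,T)$ are coprime, and their resultant $\mathcal R(x,x',Z)$ with respect to $T$ is nonzero.
Let $\Phi(x,x')$ be a nonzero coefficient of $\mathcal R$, regarded as a polynomial in $Z$.
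Finally, choose a nonzero $\beta\in\Z[x]$ that vanishes at the finite points of $B(g)\cup B(\tilde G)$ and at every $x$ for which $\Phi(x,\cdot)$ is the zero polynomial.

Over any algebraically closed field we define a bipartite graph $\Gamma$ on two copies of the affine plane.
Join $(x,x')$ to $(y,y')$ if $\beta(x)\beta(x')\Phi(x,x')\ne0$ and there are $n,n'$ such that
\begin{equation}\label{f:edge}
\Delta(n)\Delta(n')\ne0\,,\qquad y=g(n)x\,,\qquad y'=g(n')x'\,,\qquad G(n)y=G(n')y'\,.
\end{equation}
The next lemma is a variant of the argument in \cite{RSZ}.

\begin{lemma}\label{l:free}
There is $s$ such that over $\C$ the graph $\Gamma$ contains no $K_{s,s}$.
\end{lemma}
\begin{proof}
Suppose the contrary.
By compactness, $\Gamma$ contains $\mathcal P\times\mathcal Q$ for two countably infinite sets in some algebraically closed field of characteristic zero, and we may take this field to be $\C$.
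The edge set is constructible.
So it contains a dense open subset of the product of two positive--dimensional irreducible components of the Zariski closures of $\mathcal P$ and $\mathcal Q$.
In particular, it contains a dense open subset of a product of two irreducible curves.

An edge determines $n,n'$ up to finitely many choices, because $x,x'\notin B(g)$.
Hence near a generic point of this product we have nonconstant analytic maps $(x(u),x'(u))$ and $(y(v),y'(v))$, and analytic functions $n,n',z$ of $(u,v)$, that satisfy \eqref{f:edge} and
\[
z=G(n)y=\tilde G(n)x=G(n')y'=\tilde G(n')x'\,.
\]

None of $y,y',x,x'$ is constant.
Indeed, if $y$ is constant, then $n$ and $z$ do not depend on $v$.
As $x'\notin B(\tilde G)$, neither does $n'$, and so $y'$ is constant too, which is impossible.
By symmetry both $y$ and $y'$ are nonconstant.
Consequently $n$ depends on $v$, and so does $z$, since $x\notin B(\tilde G)$.
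If $x$ is constant, then $n$ and $z$ do not depend on $u$.
For generic $v$ we have $y'\notin B(G)$, so $n'$ does not depend on $u$, and $x'$ is constant too. This is again impossible, and the case of $x'$ is symmetric.

Thus both $(n,y)$ and $(n',y')$ range over open sets, and we may assume that they are generic.
Write $\rho,\kappa$ and $\rho',\kappa'$ for the values of our two functions at these points.
Differentiating $z$ in $u$ gives
\[
\rho\,\frac{dx}{du}=\rho'\,\frac{dx'}{du}\,,
\]
so $\rho/\rho'$ does not depend on $v$.
Taking the logarithmic derivative in $v$, we get $(\kappa-\kappa')\,\partial_vz=0$, that is, $\kappa=\kappa'$.
Therefore $\Psi(x;z,\kappa)=\Psi(x';z,\kappa)=0$, and $\mathcal R(x,x',z)=0$.
For fixed $u$ the value $z$ varies with $v$. Hence $\Phi(x,x')=0$, contrary to the definition of $\Gamma$.
\end{proof}

\section{Value sets}

\begin{proof}[Proof of Theorem \ref{t:main}]
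Let $p$ be large.
By quantifier elimination, Lemma \ref{l:free} and the Lefschetz principle, the following hold over $\overline{\F}_p$.
The graph $\Gamma$ is defined by a fixed Boolean combination of polynomial equations with integer coefficients, and it contains no $K_{s,s}$.
Further, if $\beta(u)\ne0$, then $g(X)u$ and $\tilde G(X)u$ are nonconstant and $\Phi(u,\cdot)$ is a nonzero polynomial.

Let $A$ be the set of values of the solution, and suppose that each is taken fewer than $cN$ times.
We may take $c$ as small as we like, and then $N$ is large.
Let $I$ be the set of those $n$ for which $n-1$ and $n+k$ are indices of the solution, $x_{n-1}$ and $x_n$ are finite, and $\Delta(n)\beta(x_{n-1})\ne0$.
Then
\[
|I|\ge N-O(1)-(\deg\beta+2)\,cN\ge N/2\,.
\]
Put $W=\{(n,n')\in I^2~:~x_{n+k}=x_{n'+k}\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
|W|\ge\frac{N^2}{4|A|}\,.
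\end{equation}

Consider first the pairs in $W$ with $\Phi(x_{n-1},x_{n'-1})=0$.
Given $n$, there are $O(1)$ possible values $u=x_{n'-1}$, and for each of them the equation $\tilde G(n')u=x_{n+k}$ has $O(1)$ solutions $n'$ modulo $p$.
Since $N\le p$, there are $O(N)$ such pairs.

Every other pair in $W$ gives an edge of $\Gamma$ between $(x_{n-1},x_{n'-1})$ and $(x_n,x_{n'})$.
Each edge arises $O(1)$ times, because $g(X)x_{n-1}$ and $g(X)x_{n'-1}$ are nonconstant.
Apply Theorem \ref{t:inc} with $\mathcal P=\mathcal Q=(A\setminus\{\infty\})^2$.
Together with \eqref{f:CS} it gives
\[
\frac{N^2}{|A|}\ll N+|A|^{8/3}+\frac{|A|^4}{p}\,.
\]
Hence $|A|\gg\min\{N,\,N^{6/11},\,(N^2p)^{1/5}\}=N^{6/11}$, where we have used $N\le p$ again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:examples}]
By Theorem \ref{t:main} and Lemma \ref{l:mult} with $J=\lceil2/c\rceil$, it is enough to check two things.
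The first is \eqref{f:U}.
The second is that for each fixed $j$ and all large $p$ one has $G_j(X)u\ne u$ for every value $u$ of the sequence.

(a) Here $G_k(X)u=u+S_k(X)$, where $S_k(X)=\sum_{j=1}^kR(X+j)$.
Expand $R$ into partial fractions $r_{a,i}(X-a)^{-i}$ and a polynomial.
Suppose first that for every $i$ the numbers $r_{a,i}$ sum to zero over each coset of $\Z$ in $\C$.
Then $R(X)=Q(X)-Q(X-1)$ for a nonconstant $Q\in\C(X)$, and by linearity we may take $Q\in\Q(X)$.
Between consecutive poles of $Q$ modulo $p$ the sequence differs from $Q(n)$ by a constant, so it takes $\gg N$ values.
In the remaining case $S_k$ has at least $k-O(1)$ poles, which gives \eqref{f:U}.
Then $S_j\ne0$, also modulo large $p$, and all values $u$ are finite.

(b) Here $G_k(X)u=u\prod_{j=1}^kR(X+j)$.
By our assumption the orders of $R$ have a nonzero sum over some coset of $\Z$.
So the product has at least $k-O(1)$ zeros or poles, and \eqref{f:U} holds.
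It follows that each of these products is nonconstant, also modulo large $p$, and $u\ne0,\infty$.

(c) The numbers $x_n=(-1)^nD_n$ satisfy $x_n=1-nx_{n-1}$, and $D_n$ takes at least half as many values as $x_n$.
We have $G_k(X)u=(-1)^k(X+1)\cdots(X+k)\,u+B_k(X)$, where $B_k$ has degree $k-1$ and leading coefficient $\pm1$.
Both conditions follow.

(d) Here $G_k$ has determinant $\pm1$ and degree $k$.
By induction $G_j(X)u=X+O(1)$ as a Laurent series in $1/X$, with the single exception $G_1(X)0=\infty$.
\end{proof}

\section{Multiplicities for almost all primes}

We combine the usual count of gaps between equal values with the standard device of counting the prime factors of a resultant.

\begin{proof}[Proof of Theorem \ref{t:mult}]
Put $f_k(X)=(X+1)\cdots(X+k)$ and $\tilde f_l(X)=X(X-1)\cdots(X-l+1)$.
For the harmonic numbers let $U_k=f_k'$ and $V_l=\tilde f_l'$, and for the factorials let $U_k=f_k-1$ and $V_l=\tilde f_l-1$.
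Suppose that the terms of index $n-l$, $n$ and $n+k$ are congruent modulo $p$, all three indices lying in $[0,p)$.
In both cases
\[
U_k(n)\equiv V_l(n)\equiv0\pmod p\,.
\]

For $k,l\ge3$ the polynomials $U_k$ and $V_l$ have no common complex root.
In the first case, by Rolle's theorem, the roots of $U_k$ are negative and those of $V_l$ are positive.
In the second case $|f_k(X)|\ge15/8$ for ${\rm Re}\,X\ge-1/2$, and $|\tilde f_l(X)|\ge15/8$ for ${\rm Re}\,X\le-1/2$.
Let $3\le k,l\le K$.
All the roots have modulus at most $K+1$ and the leading coefficients are at most $K$.
So the resultant $\mathcal R_{k,l}$ of $U_k$ and $V_l$ is a nonzero integer with $\log|\mathcal R_{k,l}|\ll K^2\log K$.

For $p>K$ let $r_p(k,l)$ be the number of common roots of $U_k$ and $V_l$ in $\F_p$.
These roots give linearly independent Vandermonde vectors in the kernel of the Sylvester matrix modulo $p$.
Thus $p^{r_p(k,l)}$ divides $\mathcal R_{k,l}$, and
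\begin{equation}\label{f:res}
\sum_{p>K}\ \sum_{3\le k,l\le K}r_p(k,l)\ll K^4\,.
\end{equation}

Let $n_1<\dots<n_M$ be the occurrences of a most frequent residue modulo $p$.
At most $p/K$ of the gaps $n_{i+1}-n_i$ exceed $K$.
At most three of them are smaller than $3$, since such a gap starts at a root of $U_1$ or $U_2$.
Each $n_i$ whose two adjacent gaps $l,k$ lie in $[3,K]$ is counted by $r_p(k,l)$. Hence for $p>K$
\[
M\le\sum_{3\le k,l\le K}r_p(k,l)+\frac{2p}{K}+8\,,
\]
while $M\le K$ for $p\le K$. By \eqref{f:res},
\[
\sum_{p\le P}\big(M_H(p)+M_F(p)\big)\ll K^4+\Big(\frac PK+1\Big)\pi(P)\,.
\]
It remains to take $K=3+\lfloor(P^2/\log P)^{1/5}\rfloor$.
\end{proof}

\end{document}
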